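\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Vanishing uniqueness thresholds in higher rank]{A short proof of vanishing uniqueness thresholds in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}{\small {\bf Abstract:} We give a short, self-contained proof of a theorem of Greb\'ik and Recke: on the symmetric space of a connected higher rank semisimple Lie group with property~(T), the uniqueness threshold of Poisson-Voronoi percolation tends to zero with the intensity~$\lambda$.

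The proof works at a fixed intensity and uses neither the ideal Poisson-Voronoi tessellation nor the characterization of uniqueness by long-range order. It also yields the bound $p_u(\lambda)=O(1/\log\log(1/\lambda))$.}
\end{quote}

\section{Introduction}

Let $X$ be a symmetric space of non-compact type, and let $Y$ be a Poisson point process on $X$ with intensity $\lambda\vol$. The \emph{cell} of a \emph{nucleus} $y\in Y$ is the set of points of $X$ for which $y$ is a nearest point of $Y$. In \emph{Poisson-Voronoi percolation}, the cells are declared black independently with probability $p$. Their union is denoted by $\omega_p^{(\lambda)}$, and its path components are the \emph{clusters}. This paper concerns the \emph{uniqueness threshold}
\[
p_u(\lambda):=\inf\big\{p\in(0,1):\PP\big(\omega_p^{(\lambda)}\text{ has exactly one unbounded cluster}\big)>0\big\}.
\]
We give a new proof of the main theorem of Greb\'ik and Recke \cite[Theorem 1.1]{GR25}.

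\begin{theorem}[Vanishing uniqueness thresholds]\label{thm:main}
Let $X$ be the symmetric space of a connected higher rank semisimple real Lie group $G$ with property~(T). Then
\[
\lim_{\lambda\to0}p_u(\lambda)=0.
\]
\end{theorem}

Real hyperbolic spaces behave differently. The limit equals $1$ in the hyperbolic plane, by Benjamini and Schramm \cite{BS01}, and $p_u$ is bounded away from $0$ in $\mathbb H^d$ for $d\ge3$, by Irlbeck and M\"uller \cite{IM26}. On the other hand, D'Achille, Greb\'ik, Khezeli, Recke and Wilkens \cite{DGKRW25} showed that the conclusion of Theorem~\ref{thm:main} holds for Riemannian products of symmetric spaces, without property~(T).

The proofs in \cite{GR25} and \cite{DGKRW25} share two substantial inputs. One is the theorem of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW23} that any two cells of the ideal Poisson-Voronoi tessellation touch in higher rank. It is transferred to positive intensities through subsequential limits of point processes on a space of distance-like functions. The other is the characterization of $p_u$ by long-range order, which is proved using random walk frequencies of clusters and unimodular random graphs.

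Our proof needs neither input, and relies only on textbook facts about symmetric spaces and Poisson processes. Since it takes no limit of tessellations, it can be made quantitative.

\begin{corollary}[A rate]\label{cor:rate}
In the setting of Theorem~\ref{thm:main}, $p_u(\lambda)=O\big(1/\log\log(1/\lambda)\big)$ as $\lambda\to0$.
\end{corollary}

\subsection{Strategy of proof}

There are three steps.

\medskip

{\noindent\bf Higher rank and empty balls.} The first step does not use property~(T). Write $\B_R(o)$ for the open ball of radius $R$ around a base point $o\in X$.

\begin{theorem}[Nearby cells touch]\label{thm:touch}
Let $X$ have rank at least two. For all $M,\eps>0$ there is $R_0$ such that the following holds whenever $R\ge R_0$ and $\lambda\vol(\B_R(o))\le M$. With probability at least $1-\eps$, the cells of any two nuclei in $\B_R(o)$ intersect.
\end{theorem}

Two nuclei in $\B_R(o)$ lie in a flat plane. By Pythagoras' theorem, their perpendicular bisector in that plane stays within distance $R+1$ of both along a segment of length $\sqrt R$. Balls of radius $R+1$ centered at well-separated points of this segment are nearly disjoint. Hence one of them is likely to contain no other nucleus, and then its center belongs to both cells.

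This plays the role of \cite[Theorem 1.10]{GR25}. The mechanism is a finite-scale counterpart of the one discovered in \cite{FMW23}, where two Busemann functions have a non-compact common stabilizer and the Howe--Moore theorem provides decorrelation along it.

\medskip

{\noindent\bf Property (T) and a distinguished cluster.} Assign to each $z\in X$ the cluster of the \emph{black} nucleus nearest to $z$. By Theorem~\ref{thm:touch}, nearby points are likely to be assigned the same cluster, even if $p$ is small. This gives an almost invariant vector in a Hilbert space of functions on clusters. The invariant vector provided by property~(T) then singles out one cluster (Theorem~\ref{thm:select}).

Applying property~(T) to connection probabilities is an idea from \cite{LS99,MR23,GR25}, based on the positive definiteness observed in \cite{AN84}. We make two changes. Using the nearest black nucleus removes the thickening construction of \cite[Section 7]{GR25}. Keeping the invariant vector, and not just the resulting bound on connection probabilities, removes the need for cluster frequencies.

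\medskip

{\noindent\bf From a distinguished cluster to uniqueness.} After any increase of $p$, every unbounded cluster contains the distinguished one (Theorem~\ref{thm:unique}). This is the mass transport and sprinkling argument of H\"aggstr\"om and Peres \cite{HP99}, which is also used in \cite[Section 6]{GR25}. We run it directly on the Poisson process.

\subsection{Organization}

Section~\ref{sec:prelim} contains the preliminaries. The three steps are carried out in Sections~\ref{sec:touch}, \ref{sec:T} and~\ref{sec:unique}. Theorem~\ref{thm:main} and Corollary~\ref{cor:rate} are deduced in Section~\ref{sec:main}, and Section~\ref{sec:closing} contains closing remarks.

\section{Preliminaries on the space and the model}\label{sec:prelim}

\subsection{Symmetric spaces}

Replace $G$ by its image in the isometry group of $X$. Property~(T) passes to this quotient, so we may assume that $G$ has trivial center and no compact factors. Then $G$ is unimodular and $X=G/K$, where the stabilizer $K$ of $o$ is a maximal compact subgroup. We write $d$ for the Riemannian distance, $\vol$ for the Riemannian volume and $V(r):=\vol(\B_r(o))$. We use the following classical facts.

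\begin{itemize}
\item[(S1)] $X$ is a complete, simply connected manifold of bounded non-positive curvature. In particular, spheres have volume zero and $V$ is a continuous bijection of $[0,\infty)$. By the G\"unther and Bishop--Gromov comparison theorems \cite[Section III.4]{C06}, there are $c>0$ and $b>1$ with
\begin{equation}\label{eq:growth}
V(r)\ge cr^2\quad\text{and}\quad V(r+1)\le b\,V(r)\qquad\text{for all }r\ge1.
\end{equation}

\item[(S2)] Every geodesic lies in a maximal flat \cite[Chapter V]{H78}. Thus, in higher rank, any two points of $X$ lie in an isometrically embedded Euclidean plane.

\item[(S3)] Let $\mathfrak a^+$ be a closed positive Weyl chamber and $\rho$ the half sum of the positive roots, counted with multiplicity. Every pair $(x,y)$ of points of $X$ is a $G$-translate of a pair $(o,\exp(H)o)$ with $H\in\mathfrak a^+$ and $|H|=d(x,y)$. Moreover, $\rho(H)\ge c|H|$ on $\mathfrak a^+$ for some $c>0$.

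\item[(S4)] Let $P$ be the corresponding minimal parabolic subgroup and $\bar{\mathfrak n}$ the sum of the negative root spaces. The group $K$ acts transitively on the compact manifold $G/P$. The map $Z\mapsto\exp(Z)P$ is a diffeomorphism from $\bar{\mathfrak n}$ onto an open subset of $G/P$ whose complement is a null set. In this chart, $\exp(H)$ acts as the linear map $\operatorname{Ad}(\exp H)$, which has determinant $e^{-2\rho(H)}$ on $\bar{\mathfrak n}$.
\end{itemize}
Facts (S3) and (S4) come from the Cartan, Iwasawa and Bruhat decompositions, see \cite[Chapters VI and IX]{H78}.

\subsection{The percolation model}

Let $\mathbf Y$ be the process $Y$ together with independent uniform labels in $[0,1]$. Let $Y_p$ be the set of nuclei with label at most $p$, which we call black. It is a Poisson process with intensity $p\lambda\vol$, and $\omega_p^{(\lambda)}$ is the union of the cells
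\[
C_y:=\{z\in X:d(z,y)=d(z,Y)\},\qquad y\in Y_p.
\]
The law of $\mathbf Y$ is $G$-invariant. It is also ergodic, because disjoint regions are independent and $G$ can move any bounded set off itself. By a \emph{factor} we mean a $G$-equivariant measurable function, defined on an invariant set of full measure.

The \emph{Delaunay graph} $\mathcal G$ has vertex set $Y$, with $x$ and $y$ adjacent if $C_x\cap C_y\ne\emptyset$. A \emph{$p$-cluster} is a connected component of the subgraph induced on $Y_p$.

\begin{lemma}[Reduction to the Delaunay graph]\label{lm:Delaunay}
Almost surely, $\mathcal G$ is connected and locally finite, and the unbounded clusters of $\omega_p^{(\lambda)}$ are in bijection with the infinite $p$-clusters.
\end{lemma}

\begin{proof}
Each cell is closed, and it is path connected because it contains the geodesic from its nucleus to any of its points. If $C_y$ meets $\B_r(o)$, then $d(o,y)\le d(o,Y)+2r$. So a bounded set meets only finitely many cells.

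Next, all cells are bounded. Indeed, the set $W:=\{z:d(z,Y)\ge d(o,z)/2\}$ has expected volume $\int_X e^{-\lambda V(d(o,z)/2)}\vol(dz)$, which is finite by \eqref{eq:growth}. If $z\in C_y$ and $w\in\B_1(z)$, then $d(w,Y)\ge d(o,w)-d(o,y)-2$. Hence an unbounded cell would yield infinitely many disjoint unit balls in $W$.

It follows that $\mathcal G$ is locally finite. For each $p$-cluster, take the union of its cells. These unions are path connected and form a locally finite family of disjoint closed sets, so they are the clusters of $\omega_p^{(\lambda)}$. Such a union is bounded if and only if the $p$-cluster is finite. Taking $p=1$ shows that $\mathcal G$ is connected.
\end{proof}

We need the Mass Transport Principle only in the following standard form, cf.~\cite{BS01,HP99}.

\begin{lemma}[No finite selection]\label{lm:MTP}
Let $\mathcal P$ be a family of disjoint subsets of $Y$ and let $F\subset Y$, both factors of $\mathbf Y$. Almost surely, no infinite member of $\mathcal P$ meets $F$ in a finite non-empty set.
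\end{lemma}

\begin{proof}
Whenever $U\in\mathcal P$ meets $F$ in a finite non-empty set, let each point of $U$ spread one unit of mass evenly over $U\cap F$. Let $\mu(A,A')$ be the expected mass sent from $A$ to $A'$, so that $\mu(gA,gA')=\mu(A,A')$ for $g\in G$. For a ball $B$, the Haar integral $I:=\int_G\mathbf 1_{gB}(x)\,dg\in(0,\infty)$ does not depend on $x\in X$. By invariance and unimodularity,
\[
I\mu(X,B)=\int_G\mu(gB,B)\,dg=\int_G\mu(B,g^{-1}B)\,dg=\int_G\mu(B,gB)\,dg=I\mu(B,X).
\]
Since $\mu(B,X)\le\lambda\vol(B)<\infty$ for every ball $B$, almost surely no point receives infinite mass. This is the assertion.
\end{proof}

\section{Nearby cells touch: proof of Theorem~\ref{thm:touch}}\label{sec:touch}

\subsection{A lemma about overlaps of balls}

Define
\[
\theta(L):=\sup\left\{\frac{\vol(\B_r(x)\cap\B_r(y))}{V(r)}\ :\ r>0,\ d(x,y)\ge L\right\}.
\]
The next lemma is a special case of the classical decay of matrix coefficients of $L^2(G)$, see \cite{CHH88}. We give a direct proof.

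\begin{lemma}[Small overlaps]\label{lm:overlap}
We have $\theta(L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By (S4), the stabilizer of any $x\in X$ acts transitively on $G/P$. It therefore preserves a unique probability measure $\nu_x$ on $G/P$. This measure is smooth, and $\nu_{gx}=g\nu_x$. Uniqueness gives the mean value identity
\[
\nu_x=\frac1{V(r)}\int_{\B_r(x)}\nu_z\,\vol(dz),
\]
because the right-hand side is also invariant under the stabilizer of $x$. For a Borel set $E\subset G/P$, integrate $1=\nu_z(E)+\nu_z(E^c)$ over $z\in\B_r(x)\cap\B_r(y)$ to obtain
\begin{equation}\label{eq:overlap}
\frac{\vol(\B_r(x)\cap\B_r(y))}{V(r)}\le\nu_x(E)+\nu_y(E^c).
\end{equation}

By (S3), we may take $x=o$ and $y=go$, where $g=\exp(H)$, $H\in\mathfrak a^+$ and $|H|\ge L$. Given $\eps>0$, fix a compact set $E_0$ in the chart $\bar{\mathfrak n}$ with $\nu_o(E_0)>1-\eps$, and put $E:=gE_0$. Then $\nu_y(E^c)=\nu_o(E_0^c)<\eps$. The Lebesgue measure of $E$ is $e^{-2\rho(H)}\le e^{-2cL}$ times that of $E_0$. Since $\nu_o$ is finite and absolutely continuous, $\nu_o(E)<\eps$ for all sufficiently large $L$, uniformly in $H$. For such $L$ we get $\theta(L)\le2\eps$.
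\end{proof}

\subsection{Empty balls along a bisector}

\begin{proof}[Proof of Theorem~\ref{thm:touch}]
Let $N,L\ge1$ be integers, and suppose that $R\ge(NL)^2$ and $\lambda V(R)\le M$. Fix distinct points $x,y\in\B_R(o)$ and, by (S2), a Euclidean plane containing them. On their perpendicular bisector in this plane, take points $z_1,\dots,z_N$ at distances $L,2L,\dots,NL$ from the midpoint. Then $d(z_i,z_j)\ge L$ for $i\ne j$, and
\[
d(z_i,x)=d(z_i,y)\le\sqrt{R^2+(NL)^2}<R+1.
\]
Put $B_i:=\B_{R+1}(z_i)$. If $B_i\cap Y=\emptyset$ for some $i$, then $z_i$ lies in the cells of both $x$ and $y$ in the tessellation of $Y\cup\{x,y\}$.

Suppose instead that every $B_i$ meets $Y$. Then either some point of $Y$ lies in two of the balls, or each of the $N$ disjoint sets $B_i\setminus\bigcup_{j\ne i}B_j$ meets $Y$. By \eqref{eq:growth}, $\lambda\vol(B_i)\le bM$. So the first event has probability at most $N^2bM\theta(L)$. By independence, the second has probability at most $(1-e^{-bM})^N$.

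The Mecke equation \cite[Theorem 4.4]{LP17} states that, for measurable $f\ge0$,
\[
\EE\sum_{x,y\in Y,\ x\ne y}f(x,y,Y)=\lambda^2\int_X\int_X\EE f(x,y,Y\cup\{x,y\})\,\vol(dx)\vol(dy).
\]
Using it to count pairs of nuclei in $\B_R(o)$ with disjoint cells, we get
\begin{equation}\label{eq:touch}
\PP\big(\exists\,x,y\in Y\cap\B_R(o):C_x\cap C_y=\emptyset\big)\le M^2\Big(N^2bM\theta(L)+(1-e^{-bM})^N\Big).
\end{equation}
Choose first $N$ and then, by Lemma~\ref{lm:overlap}, $L$ so large that the right-hand side is at most $\eps$. The theorem holds with $R_0=(NL)^2$.
\end{proof}

\section{Property (T) and a distinguished cluster}\label{sec:T}

We use the definition of property~(T) from \cite[Section 1.1]{BHV08}. There are a compact set $Q\subset G$ and $\kappa\in(0,1)$ such that, in every continuous unitary representation $\pi$ of $G$ without non-zero invariant vectors, each vector $\xi$ satisfies
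\begin{equation}\label{eq:T}
\sup_{g\in Q}\|\pi(g)\xi-\xi\|\ge\kappa\|\xi\|.
\end{equation}
Fix an integer $D$ with $Qo\subset\B_D(o)$, and put $\delta:=\kappa^2/10$.

For each $z\in X$, the point of $Y_p$ nearest to $z$ is almost surely unique, since spheres have volume zero. Let $\mathcal C(z)$ be its $p$-cluster.

\begin{theorem}[Distinguished cluster]\label{thm:select}
Let $\lambda>0$ and $p\in(0,1)$. If
\begin{equation}\label{eq:local}
\PP\big(\mathcal C(z)\ne\mathcal C(o)\big)\le\delta\qquad\text{for all }z\in\B_D(o),
\end{equation}
then there is a factor $S$ of $(Y,Y_p)$ which is almost surely a $p$-cluster.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of pairs $(\eta,\mathcal C)$, where $\eta$ is a realization of $(Y,Y_p)$ and $\mathcal C$ is one of its $p$-clusters. Equip $\Sigma$ with the measure
\[
m(A):=\EE\,\#\{\mathcal C:(\eta,\mathcal C)\in A\}.
\]
A measurable enumeration of the $p$-clusters shows that $(\Sigma,m)$ is a standard $\sigma$-finite measure space. The action $g(\eta,\mathcal C):=(g\eta,g\mathcal C)$ preserves $m$, so it induces unitary operators $\pi(g)$ on $L^2(\Sigma,m)$. The unit vectors $\xi_z(\eta,\mathcal C):=\mathbf 1\{\mathcal C=\mathcal C(z)\}$ satisfy
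\[
\pi(g)\xi_z=\xi_{gz}\qquad\text{and}\qquad\|\xi_z-\xi_w\|^2=2\,\PP\big(\mathcal C(z)\ne\mathcal C(w)\big).
\]
The last quantity tends to $0$ as $w\to z$, because almost surely the nearest black nucleus is constant in a neighborhood of $z$. Hence $\pi$ is a continuous representation on the closed span $\mathcal H$ of the vectors $\xi_z$.

Let $f$ be the orthogonal projection of $\xi_o$ onto the invariant vectors of $\mathcal H$. Applying \eqref{eq:T} to $\xi_o-f$ in their orthogonal complement gives
\[
\EE\sum_{\mathcal C}|\xi_o(\eta,\mathcal C)-f(\eta,\mathcal C)|^2=\|\xi_o-f\|^2\le\kappa^{-2}\sup_{g\in Q}\|\xi_{go}-\xi_o\|^2\le\frac{2\delta}{\kappa^2}<\frac14.
\]
So the sum is less than $1/4$ with positive probability. On this event, $\mathcal C(o)$ is the only $p$-cluster with $|f(\eta,\mathcal C)|>1/2$.

Fix a Borel version of $f$, and call $\mathcal C$ \emph{special} if $|f(g\eta,g\mathcal C)|>1/2$ for Haar-almost every $g\in G$. This condition is exactly $G$-invariant. By Fubini's theorem and the invariance of $f$, it agrees $m$-almost everywhere with the condition $|f(\eta,\mathcal C)|>1/2$. The event that there is exactly one special $p$-cluster is thus invariant and has positive probability. By ergodicity it has probability one, and we let $S$ be the special $p$-cluster.
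\end{proof}

\section{Distinguished clusters and uniqueness}\label{sec:unique}

\begin{theorem}[A distinguished cluster implies uniqueness]\label{thm:unique}
Let $\lambda>0$ and $0<p<q<1$. Suppose that some factor $S$ of $(Y,Y_p)$ is almost surely a $p$-cluster. Then almost surely there is exactly one infinite $q$-cluster.
\end{theorem}

\begin{proof}
We follow \cite{HP99}. By Lemma~\ref{lm:MTP} with $\mathcal P=\{Y\}$ and $F=S$, the set $S$ is infinite. It therefore suffices to show that every infinite $q$-cluster meets $S$.

For $y\in Y$, let $h(y)$ be the graph distance in $\mathcal G$ from $y$ to $S$. Apply Lemma~\ref{lm:MTP} to the family of $q$-clusters and the set of vertices that minimize $h$ within their $q$-cluster. It shows that $h$ attains its minimum on every infinite $q$-cluster infinitely often. Hence an infinite $q$-cluster that misses $S$ is, for some $k\ge1$, a \emph{$k$-component}. By this we mean a connected component of the subgraph induced on $Y_q\cap\{h\ge k\}$ that has infinitely many vertices with $h=k$.

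Fix $k\ge1$, and condition on $Y$, $Y_p$ and $Y_q\cap\{h\ge k\}$. This determines $h$ and the countably many $k$-components. The vertices with $h<k$ belong to $Y_q$ conditionally independently, each with probability at least $q-p$.

Consider a $k$-component. From each of its vertices with $h=k$, choose a shortest path to $S$. These paths have length $k$ and $\mathcal G$ is locally finite, so infinitely many of them are pairwise disjoint. On each path, the $k$ vertices after the first have $h<k$. So the disjoint paths lie in $Y_q$ independently, each with probability at least $(q-p)^k$, and almost surely one of them does.

Thus almost surely, for all $k$, every $k$-component is joined to $S$ within $Y_q$. In particular, no $k$-component is a $q$-cluster that misses $S$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Vanishing of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
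Fix $p\in(0,1)$ and put $s:=\log(2/\delta)$. Define $r$, $R$ and $M$ by
\begin{equation}\label{eq:parameters}
p\lambda V(r)=s,\qquad R:=r+2D,\qquad M:=b^{2D}s/p.
\end{equation}
As $\lambda\to0$ we have $r\to\infty$, while $M$ stays fixed. By \eqref{eq:growth}, $\lambda V(R)\le M$ as soon as $r\ge1$.

With probability $1-e^{-s}=1-\delta/2$, the ball $\B_r(o)$ contains a black nucleus. On this event, the black nucleus nearest to any $z\in\B_D(o)$ is at distance less than $r+D$ from $z$, so it lies in $\B_R(o)$. By Theorem~\ref{thm:touch}, for all sufficiently small $\lambda$, the nuclei in $\B_R(o)$ are pairwise adjacent with probability at least $1-\delta/2$. When both events occur, $\mathcal C(z)=\mathcal C(o)$.

Hence \eqref{eq:local} holds for all sufficiently small $\lambda$. For such $\lambda$ and every $q\in(p,1)$, Theorems~\ref{thm:select} and~\ref{thm:unique} and Lemma~\ref{lm:Delaunay} show that $\omega_q^{(\lambda)}$ almost surely has exactly one unbounded cluster. So $p_u(\lambda)\le p$ for small $\lambda$, and $p$ was arbitrary.
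\end{proof}

\subsection{The rate}

For the corollary we use one more classical fact, Harish-Chandra's estimate \cite[Proposition 7.15]{K86}. The function $\Xi(g):=\int_{G/P}(d\nu_{go}/d\nu_o)^{1/2}\,d\nu_o$ satisfies
\[
\Xi(\exp H)\le C(1+|H|)^Ce^{-\rho(H)},\qquad H\in\mathfrak a^+,
\]
for a constant $C$ depending only on $G$.

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
In \eqref{eq:overlap}, take $x=o$, $y=go$ and $E=\{\varphi>1\}$, where $\varphi:=d\nu_{go}/d\nu_o$. The right-hand side becomes $\int\min(1,\varphi)\,d\nu_o\le\Xi(g)$. By (S3), $\theta(L)$ therefore decays exponentially in $L$.

Let $t:=\log(1/\lambda)$ be large and use \eqref{eq:parameters} with $p:=8b^{2D+1}s/\log t$, so that $e^{-bM}=t^{-1/8}$. Since $V(r)\ge s/\lambda$, \eqref{eq:growth} gives $R\ge r\ge c't$ for a constant $c'>0$. We may thus take $N=L=\lfloor(c't)^{1/4}\rfloor$ in \eqref{eq:touch}. The right-hand side there is at most
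\[
M^2\Big(N^2bM\theta(N)+\exp\big(-Nt^{-1/8}\big)\Big),
\]
which tends to $0$ as $t\to\infty$. It is eventually below $\delta/2$, and then the previous proof gives $p_u(\lambda)\le p$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Each hypothesis of Theorem~\ref{thm:main} enters once. Higher rank is used only through (S2), and property~(T) only through \eqref{eq:T}. For products of symmetric spaces without property~(T), Theorems~\ref{thm:touch} and~\ref{thm:unique} remain valid. The passage between them then requires a different argument, and we refer to \cite{DGKRW25} for that case.

The proof of Theorem~\ref{thm:touch} also uses that the metric on a flat is Euclidean. This is not merely a convenience: Davalo, Riestenberg and Wienhard \cite{DRW26} show that, for generic polyhedral Finsler metrics in higher rank, the ideal cells meet in bounded sets, as they do in rank one.

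Finally, we have no reason to expect the rate in Corollary~\ref{cor:rate} to be sharp. Its double logarithm comes from requiring \emph{all} nuclei in $\B_R(o)$ to be adjacent, whereas \eqref{eq:local} only asks that two black nuclei be connected.

\begin{thebibliography}{99}

\bibitem{AN84} M.~Aizenman and C.~M.~Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Statist. Phys. \textbf{36} (1984), 107--143.

\bibitem{BHV08} B.~Bekka, P.~de~la~Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BS01} I.~Benjamini and O.~Schramm, \emph{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. \textbf{14} (2001), 487--507.

\bibitem{C06} I.~Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CHH88} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

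\bibitem{DGKRW25} M.~D'Achille, J.~Greb\'ik, A.~Khezeli, K.~Recke and A.~Wilkens, \emph{Vanishing uniqueness thresholds in Voronoi percolation on products}, arXiv:2511.23317.

\bibitem{DRW26} C.~Davalo, J.~M.~Riestenberg and A.~Wienhard, \emph{Ideal Poisson--Voronoi tessellations for Finsler metrics on symmetric spaces}, arXiv:2610.17045.

\bibitem{FMW23} M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens, \emph{Poisson--Voronoi tessellations and fixed price in higher rank}, Ann. of Math.; arXiv:2307.01194.

\bibitem{GR25} J.~Greb\'ik and K.~Recke, \emph{Poisson-Voronoi percolation in higher rank}, arXiv:2504.02435.

\bibitem{HP99} O.~H\"aggstr\"om and Y.~Peres, \emph{Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously}, Probab. Theory Related Fields \textbf{113} (1999), 273--285.

\bibitem{H78} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

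\bibitem{IM26} M.~Irlbeck and T.~M\"uller, \emph{Non-vanishing uniqueness threshold for hyperbolic Poisson-Voronoi percolation in dimension at least three}, arXiv:2607.17764.

\bibitem{K86} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups: An Overview Based on Examples}, Princeton University Press, 1986.

\bibitem{LP17} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LS99} R.~Lyons and O.~Schramm, \emph{Indistinguishability of percolation clusters}, Ann. Probab. \textbf{27} (1999), 1809--1836.

\bibitem{MR23} C.~Mukherjee and K.~Recke, \emph{Haagerup property and group-invariant percolation}, preprint, 2023.

\end{thebibliography}

\end{document}
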